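\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wall}{\mathrm{wall}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Irrational Coordinates Are Necessary in Geometric Knapsack\\ for Packing Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which numbers are needed to write down a packing of disks with rational radii into the unit square. It was open whether the centers can always be chosen rational [Miyazawa et al., 2016], even if one asks only for a $(1+\eps)$-approximate solution to the geometric knapsack problem [Acharya et al., 2024]. In this paper, we answer both questions in the negative. We prove that:
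\begin{itemize}
\item for every cubic number field $F$ with exactly one real embedding, such as $\Q(\sqrt[3]{2})$, there are disks with rational radii that fit into the unit square, but only if the coordinates of their centers generate a field containing $F$,
\item for small $\eps>0$, some knapsack instances with unit profits have no $(1+\eps)$-approximate solution with rational coordinates, or even with coordinates constructible by ruler and compass,
\item conversely, in every dimension, spheres with rational radii that fit into the unit cube also fit with coordinates in a number field with exactly one real embedding.
\end{itemize}
By the last result, square roots never help, and degree three is the smallest degree that an example can have.
\end{abstract}

\section{Introduction}

Configurations of touching circles are among the oldest objects of geometry. Apollonius constructed the circles tangent to three given ones, and Descartes found the relation between the radii of four mutually tangent circles. Both solutions involve square roots, and irrational numbers are common in circle packing. For instance, the smallest square that holds two unit disks has side length $2+\sqrt2$.

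For algorithms, such numbers are an obstacle. In the \emph{geometric knapsack problem} for disks, we are given disks with rational radii and profits, and we want to place a most profitable subset of them into the unit square without overlap. The problem is \textsf{NP}-hard~\cite{DFL}. Acharya, Bhore, Gupta, Khan, Mondal, and Wiese~\cite{ABG} and Chagas, Dell'Arriva, and Miyazawa~\cite{CDM} gave polynomial time approximation schemes for it that do not enlarge the knapsack. These algorithms certify that the selected disks fit, but they rely on real algebraic geometry for the large disks. The algorithm in~\cite{ABG} reports the positions of these disks only up to an exponentially small error.

It was not known whether this is a weakness of the algorithms or a property of the problem. Miyazawa, Pedrosa, Schouery, Sviridenko, and Wakabayashi~\cite{MPSSW} asked whether disks with rational radii that fit into a rational bin always fit with rational centers. Acharya et al.~\cite{ABG} left as their main open problem whether rational centers suffice at least for $(1+\eps)$-approximate solutions.

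Examples like the two unit disks do not help here. Their optimal square is irrational, so any rational square that holds them leaves slack, and with slack we can round the centers. A counterexample has to be exactly tight in a rational square and still have irrational centers. Moreover, no other arrangement of the same disks may fit with rational centers. This leads to the question that we study in this paper:
\begin{center}
\emph{Can disks with rational radii force irrational coordinates in the unit square?\\ If so, which numbers can they force?}
\end{center}

\subsection{Our contribution}

We show that irrational coordinates are sometimes necessary. Let $F\subset\R$ be any cubic field with exactly one real embedding. We construct disks with rational radii that can be packed into the unit square with coordinates in $F$, such that in \emph{every} packing the coordinates generate a field containing $F$ (Theorem~\ref{thm:main}). For $F=\Q(\sqrt[3]2)$, packing these disks is at least as hard as doubling the cube. Since there are infinitely many such fields, no single number field suffices for all instances.

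The number of disks is bounded by an absolute constant. Hence, for small $\eps>0$, no algorithm that outputs rational centers is a $(1+\eps)$-approximation, whatever its running time and even for unit profits (Corollary~\ref{cor:ratio}). This resolves the open problems of~\cite{MPSSW} and~\cite{ABG}.

Our second result is a converse, valid for spheres in any dimension. Whenever a packing exists, there is one whose coordinates generate a number field with exactly one real embedding (Theorem~\ref{thm:field}). Such a field has odd degree. In particular, an instance that can be packed with ruler and compass can be packed with rational coordinates, so no construction based on square roots could have answered the question. Together, the two theorems determine exactly which fields of degree at most four can be the smallest field of an instance (Corollary~\ref{cor:class}).

Our proof is an existence proof and does not list the radii. The gap that it gives in the approximation ratio is tiny, and we do not determine the best ratio achievable with rational centers.

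\subsection{Our techniques}

The source of irrationality is a \emph{body}, a cluster of disks that can move only as a whole. It is wedged between four fixed disks in the corners of the knapsack. A body has three degrees of freedom, so four contacts overdetermine its position. We want this position to be defined over $F$. Then the three Galois conjugates of each point of the body lie on a circle with a rational center, and we put a fixed disk at this center. This is an arithmetic use of the three-position construction from classical kinematics~\cite{BR}. We also need the radius of the circle to be rational. This condition leads to an elliptic curve over $\Q(i)$, and the multiples of one point on it give a dense set of admissible contact points.

Next, we must hold the body together and keep the corner disks in place, using only disks with rational radii. A disk tangent to three given rational disks is usually irrational, so we cannot just fill the holes. We design a \emph{spacer} of three disks that can be fitted exactly and rationally into a hole, and that transmits pressure to its three sides.

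Finally, we must exclude all other packings. We start from a symmetric template in which every hole is filled greedily with the largest disk that fits. Such disks can go nowhere else, an idea that also underlies the hardness proof of Demaine, Fekete, and Lang~\cite{DFL}. By compactness, all packings of slightly perturbed disks stay close to the template. However, the template contains many equal disks, and after a perturbation they could trade places. Therefore, we first deform it in three steps until every relevant radius occurs only once. The final argument is then local and uses the infinitesimal rigidity of disk packings~\cite{Con08}.

\subsection{Other related work}

Miyazawa et al.~\cite{MPSSW} avoid irrational numbers in circle bin packing by enlarging the bins slightly. Recent work gives approximation schemes for geometric bin packing without augmentation~\cite{SDM}, and for cases of the knapsack problem for rectangles~\cite{KKW}. When polygons are packed by translations, rational coordinates always suffice, since they are obtained from a linear program (see~\cite{AMS}).

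Abrahamsen, Miltzow, and Seiferth~\cite{AMS} proved that packing convex polygons into a square with rotations is $\exists\R$-complete, and so is packing curved pieces by translations. They note that their techniques do not seem to extend to disks. Their reductions need both convex and concave constraints~\cite{MS}, whereas disks in a square give only one of the two kinds.

Instances that need irrational coordinates are known for point-line configurations and polytopes (see~\cite{SCM}) and for the art gallery problem~\cite{AAM}. In these problems square roots can be forced. Theorem~\ref{thm:field} shows that disk packing behaves differently.

\subsection{Organization of this paper}

In Section~\ref{sec:field}, we prove the converse. In Section~\ref{sec:forced}, we construct a packing that is determined by its radii and in which the relevant radii are distinct. In Section~\ref{sec:irr}, we perturb it to obtain our instance. We conclude in Section~\ref{sec:conc}.

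\section{Square Roots Are Never Needed}\label{sec:field}

In this section, we restrict the fields that an instance can require. Spheres in a packing may touch each other and the boundary of the knapsack. The proof uses the stress energy of Connelly~\cite{Con82}.

\begin{theorem}\label{thm:field}
Let $F\subseteq\R$ be a field. If spheres with rational radii can be packed into $[0,1]^d$ with all center coordinates in $F$, then they can be packed such that the coordinates generate a number field $F'\subseteq F$ with exactly one real embedding. In particular, $F'$ has odd degree.
\end{theorem}

\begin{proof}
A vector $x$ of centers is a packing if and only if $f_e(x)\ge0$ for finitely many convex polynomials $f_e$ with rational coefficients. These are $\|x_i-x_j\|^2-(r_i+r_j)^2$ for each pair of spheres, and an affine function for each sphere and each facet. Among all packings over $F$, choose $x$ such that the set $E$ of tight constraints is smallest.

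Suppose that a vector $v$ over $F$ satisfies $\nabla f_e(x)\cdot v\ge0$ for all $e\in E$, with strict inequality for some $e$. By convexity, $x+sv$ is then a packing with fewer tight constraints for small rational $s>0$. So there is no such $v$. By Stiemke's theorem of the alternative, which holds over every ordered field, there are numbers $\omega_e>0$ with $\sum_{e\in E}\omega_e\nabla f_e(x)=0$.

Let $x+v$ be any real solution of the equations $f_e=0$ for $e\in E$. Expanding around $x$ gives
\[
0=\sum_{e\in E}\omega_ef_e(x+v)=\sum_{e=\{i,j\}\in E}\omega_e\|v_i-v_j\|^2 .
\]
Hence $v_i=v_j$ whenever spheres $i$ and $j$ touch. Also, $v_i$ is parallel to every facet that sphere $i$ touches. These conditions define a rational linear subspace $V$, and the real solutions are exactly the points of $x+V$.

We move $x$ slightly within $x+V$, by a vector over $F$, such that its orthogonal projection onto $V$ becomes rational. Then $x$ is still a packing, and it is the only real solution of a system of polynomial equations over $\Q$. By Tarski's transfer principle, its coordinates are algebraic. Every real embedding of the field $F'$ that they generate maps $x$ to a real solution, and so it is the identity. The non-real embeddings come in pairs, so the degree is odd.
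\end{proof}

\section{A Forced Packing}\label{sec:forced}

From now on, the knapsack is $K=[-2,2]^2$, which is a rational similar copy of the unit square. We identify the plane with $\C$ and call the sides of $K$ \emph{walls}. A packing is \emph{forced} if every packing with the same multiset of radii is, as a set of disks, its image under a symmetry of $K$. A disk of a packing is \emph{simple} if no other disk has the same radius. In this section, we construct a forced packing in which all disks that we need later are simple (Lemma~\ref{lem:forced}).

\subsection{The template}

We place unit disks $B_1,\dots,B_4$ at $1+i$, $-1+i$, $-1-i$, $1-i$, with indices taken modulo four, and a disk $O$ of radius $\sqrt2-1$ at the origin. The rest of $K$ consists of \emph{pockets}, each bounded by three objects that are disks or walls. A pocket has a unique largest disk, its \emph{inscribed disk}. It touches the three objects, which we call its \emph{parents}, and the three directions of contact positively span the plane. It splits the pocket into three smaller ones, and we continue recursively. All disks obtained inside a pocket are its \emph{descendants}.

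The \emph{template} $\cP^\circ$ consists of all disks of this construction whose curvature (inverse radius) is at most $600$. We call them \emph{sites}, since we will move and resize them. Let $G_k$ be the site inscribed between $B_k$ and its corner. The nine \emph{main} sites $O,B_k,G_k$ leave four kinds of pockets (see Figure~\ref{fig}):
\begin{center}
\begin{tabular}{llll}
pocket & bounded by & inscribed & curvatures at most $34$ in the pocket\\\hline
inner & $O,B_k,B_{k+1}$ & $W_k$ & $5+3\sqrt2,\ 13+5\sqrt2,\ 13+8\sqrt2$\\
side & $\wall,B_k,B_{k+1}$ & $S_k$ & $4,\ 9$, and integers $\ge12$\\
flank & $\wall,B_k,G_k$ & $N_k^\pm$ & $6+4\sqrt2,\ 11+6\sqrt2,\ 18+8\sqrt2,\ 17+12\sqrt2$\\
corner & $\wall,\wall,G_k$ & $H_k$ & $17+12\sqrt2$
\end{tabular}
\end{center}
Let $T_k^\pm$ be the two sites of curvature $9$, which are inscribed between $S_k$, the wall, and $B_k$ or $B_{k+1}$.

\begin{figure}[t]
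\centering
\begin{tikzpicture}[scale=1.7,baseline=0]
\draw (-2,-2) rectangle (2,2);
\draw[fill=gray!15] (0,0) circle (0.4142);
\foreach \a in {0,90,180,270}{\begin{scope}[rotate=\a]
\draw[fill=gray!15] (1,1) circle (1);
\draw[fill=gray!40] (1.8284,1.8284) circle (0.1716);
\draw (0,1.75) circle (0.25) (0,0.5224) circle (0.1082) (1.9706,1.9706) circle (0.0294);
\foreach \s in {1,-1}{\draw (\s*0.3333,1.8889) circle (0.1111) (\s*1.5858,1.9142) circle (0.0858);}
\end{scope}}
\node at (0,0) {$O$};\node at (1,1) {$B_1$};\node at (-1,1) {$B_2$};
\node at (-1,-1) {$B_3$};\node at (1,-1) {$B_4$};
\node at (1.83,1.83) {\scriptsize $G_1$};\node at (0,1.75) {\scriptsize $S_1$};
\node at (0,0.52) {\tiny $W$};\node at (0.33,2.12) {\scriptsize $T$};
\node at (1.58,2.12) {\scriptsize $N$};\node at (2.1,2.1) {\scriptsize $H$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=1.7,baseline=0.85cm]
\draw (-1.6,0)--(1.6,0) (-1.6,1)--(1.6,1);
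\draw[fill=gray!15] (-1,0.5) circle (0.5);
\draw (0,0.5) circle (0.5) (1,0.5) circle (0.5) (0.5,0.875) circle (0.125);
\foreach \p in {(-0.5,0.5),(0,0),(1,0),(1,1),(0.5,1),(0.4,0.8),(0.6,0.8)}{\fill \p circle (0.03);}
\node at (-1,0.5) {$Z$};\node at (0,0.5) {$A_1$};\node at (1,0.5) {$A_2$};
\node at (0.5,1.17) {$A_3$};\node at (-1.4,-0.17) {$X$};\node at (-1.4,1.17) {$Y$};
\end{tikzpicture}
\caption{Left: The named sites of the template. Right: A spacer (Section~\ref{sec:braces}), after an inversion that turns $X$ and $Y$ into lines. The dots mark its seven contacts.}\label{fig}
\end{figure}

The table follows from Descartes' theorem~\cite{LMW}. Give walls curvature $0$ and write $[a,b,c]:=\sqrt{ab+bc+ca}$. If three mutually tangent objects have curvatures $a,b,c$, then the curvature $d$ of the inscribed disk satisfies
\begin{equation}\label{eq:desc}
d=a+b+c+2[a,b,c],\qquad [a,b,d]=[a,b,c]+a+b .
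\end{equation}
In a pocket with two walls, the curvature grows by the factor $3+2\sqrt2$. So $G_k$ has curvature $3+2\sqrt2$.

The table shows that a site named $O,B,G,S,T$, or $N$ shares its radius only with sites of the same name. The sites $H_k$ share their radius only with each other and with the eight sites inscribed in the pockets $(\wall,G_k,N_k^\pm)$.

\begin{lemma}
The template is forced.
\end{lemma}

\begin{proof}
The centers of four unit disks lie in $[-1,1]^2$ at pairwise distance at least $2$. Some three of any four points form an angle of at least $\pi/2$, so two centers have distance at least $2\sqrt2$. They are opposite corners of $[-1,1]^2$, and the other two centers must be the other corners. A disk of radius $\sqrt2-1$ now fits only at the origin.

Suppose that all disks larger than the next radius $r$ are in place. No remaining pocket has an inscribed disk larger than $r$. Hence each disk of radius $r$ is the inscribed disk of a pocket, and there are exactly as many such disks as suitable pockets.
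\end{proof}

\subsection{Moving the main disks}

A \emph{configuration} $u$ is a choice of nine disks close to the main sites; we allow overlaps. We extend it to $\cP(u)$ by replacing every other site, in order of decreasing size, by the nearby disk that touches its three parents. By the implicit function theorem, this is well defined and analytic in $u$. If $u$ is a packing, then so is $\cP(u)$, because all other pairs of sites have positive distance in the template. Throughout, we work in a small neighborhood of the template, which we shrink finitely many times.

The \emph{gap} between two disks is the distance of their centers minus their radii, and similarly for a disk and a wall. We describe a pocket by the radii of its bounding disks and by the gaps between its bounding objects. The next lemma is a form of the standard monotonicity of angle sums~\cite{Ste}.

\begin{lemma}\label{lem:mono}
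The radius of every descendant of a pocket has a positive partial derivative with respect to each radius and each gap of the pocket.
\end{lemma}

\begin{proof}
Let the inscribed disk have radius $r$, and let $\theta$ be the angle at its center between the directions to two parents. If they have radii $r_1,r_2$ and gap zero, then $\sin^2(\theta/2)=r_1r_2/((r+r_1)(r+r_2))$. One wall corresponds to $r_1=\infty$, and two walls give $\theta=\pi/2$. Apart from the last case, $\theta$ decreases in $r$ and increases in the radii of the parents and in their gap. The three angles sum to $2\pi$, which proves the claim for the inscribed disk. Each new pocket is described by $r$ and some of the old parameters, so the claim follows by induction.
\end{proof}

Let $\Gamma$ be a set of contacts, that is, of touching pairs of objects. For $e\in\Gamma$, let $d_e(p)$ be the distance between the two centers, or between the center and the wall, as a function of the vector $p$ of centers. A \emph{flex} is a velocity vector $v$ with $\nabla d_e\cdot v\ge0$ for all $e\in\Gamma$. We call $\Gamma$ \emph{rigid} if $v=0$ is its only flex. A \emph{stress} is a choice of positive contact forces $\omega_e$ with $\sum_e\omega_e\nabla d_e=0$. If there is a stress, then every flex keeps all $d_e$ stationary.

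\begin{lemma}\label{lem:local}
If $\Gamma$ is rigid at $p^*$, then there is $c>0$ such that all $p,p'$ in a neighborhood of $p^*$ satisfy $\min_{e\in\Gamma}\,(d_e(p')-d_e(p))\le-c\|p'-p\|$.
\end{lemma}

\begin{proof}
By compactness of the unit sphere, there is $c>0$ with $\min_e\nabla d_e(p^*)\cdot v\le-2c\|v\|$ for all $v$. The claim follows since the gradients are continuous.
\end{proof}

We use three systems of contacts. Each contains the eight contacts $OB_k$ and $B_kG_k$, together with the following ones:
\begin{itemize}
\item $\Gamma_1$: the contacts of the $G_k$ with the walls, and of all sites $N$ with their parents,
\item $\Gamma_2$: the contacts of the $G_k$ with the walls, and of all sites $S,T$ with their parents,
\item $\Gamma_3$: the contacts of all sites $H,N,S,T$ with their parents.
\end{itemize}

\begin{lemma}\label{lem:three}
The systems $\Gamma_1,\Gamma_2,\Gamma_3$ are rigid in the template.
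\end{lemma}

\begin{proof}
Consider a flex. The contacts along a diagonal of $K$ form a straight chain that ends in two wall contacts at each corner, and this chain carries a stress. Hence $O$ and the end disks of the chains stand still, and the other disks on the diagonals can move only sideways. For a site whose three parent contacts are in the system, the inscribed radius of its pocket cannot decrease. If this radius is stationary, the site moves as the inscribed disk does.

Suppose that one of $B_k,G_k$ stands still and the other moves sideways. The two wall gaps of the moving disk change at opposite rates, and all other gaps of the two flank pockets are stationary. By Lemma~\ref{lem:mono}, one of these pockets shrinks. So $N_k^\pm$ prevent such a motion, and $\Gamma_1$ is rigid.

Let $\theta_k$ be the angular velocity of $B_k$ about the origin. In the pocket of $S_k$, the wall gaps change at rates $-\theta_k$ and $\theta_{k+1}$, and the third gap at rate $\theta_{k+1}-\theta_k$. By Lemma~\ref{lem:mono} and symmetry, $S_k$ forces $\theta_{k+1}\ge\theta_k$. So all $\theta_k$ have a common value $\theta$, and the inscribed radius of each side pocket is stationary. The pockets of $T_k^\pm$ then have a single changing gap each, with rates $-\theta$ and $\theta$. Thus $\theta=0$, and $\Gamma_2$ is rigid. For $\Gamma_3$, we apply the second argument and then the first.
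\end{proof}

Suppose that $\cP(u_0)$ is a forced packing and that $u$ is close to $u_0$. By compactness, every packing $\cZ$ with the radii of $\cP(u)$ is close to $\cP(u_0)$ after a symmetry of $K$. So $\cZ$ assigns a disk to each site, and it can only permute disks whose radii are equal in $\cP(u_0)$.

\begin{lemma}\label{lem:persist}
In this situation, let the contacts of $\Gamma_j$ be tight in $\cP(u)$. If $\cZ$ gives each site of $\Gamma_j$ the radius that it has in $\cP(u)$, then $\cZ=\cP(u)$. This condition on $\cZ$ holds automatically if the sites of $\Gamma_j$ are simple in $\cP(u_0)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:three}, the sites of $\Gamma_j$ have the same centers in $\cZ$ and $\cP(u)$. They include all main sites. We group the other sites by their radius in $\cP(u_0)$ and treat the groups in decreasing order. The parents of a site in the current group are already in place. So its disk in $\cZ$ is at most as large as in $\cP(u)$, with equality only if the two disks coincide. Both packings use the same multiset of radii on the group, so equality holds throughout.
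\end{proof}

\subsection{Making the radii distinct}

Let $w_k,r_k$ be the center and radius of $B_k$, and let $c_k,\rho_k$ be those of $G_k$. Let $\Sigma$ be the set of configurations in which each $B_k$ touches $O$ and $G_k$, and in which
\begin{equation}\label{eq:dil}
c_k=\lambda w_k+t\qquad(k=1,\dots,4)
\end{equation}
for some $\lambda\in\R$ and $t\in\C$. We will need~\eqref{eq:dil} in Section~\ref{sec:cubic}. The free parameters of $\Sigma$ are the $w_k$, the disk $O$, $\lambda$, and $t$, and we let them range over a small ball. The template has $\lambda=2\sqrt2-1$ and $t=0$. Small translations and dilations of all nine disks preserve the conditions defining $\Sigma$.

We call a site \emph{deep} if it lies in an inner pocket or in a pocket $(\wall,G_k,H_k)$.

\begin{lemma}\label{lem:generic}
If $D$ is a deep site and $D'$ is any other site, then their radii are different functions on $\Sigma$.
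\end{lemma}

\begin{proof}
Suppose that the functions are equal. Then $D'$ is not a main site, since these are larger than $D$. We translate all main disks and consider the gradient of a radius with respect to the translation. By Lemma~\ref{lem:mono}, it is zero in an inner pocket and a positive multiple of the inner normal of the wall in a side or flank pocket. In a corner pocket, it is a positive combination of the inner normals of both walls. So $D$ and $D'$ both lie in inner pockets, or in the same corner pocket.

If they lie in different inner pockets, we rotate about the center of $O$ a disk $B_k$ that bounds only the pocket of $D$. This changes one gap of that pocket, and hence only the radius of $D$.

If they lie in the same corner pocket, we translate the main disks perpendicularly to its diagonal. The radii of $H_k$ and of the sites between $H_k$ and the corner are stationary. The radii in the two pockets $(\wall,G_k,H_k)$ change in opposite directions. So $D$ and $D'$ lie in the same one of these two pockets.

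Thus $D,D'$ lie in a common inner pocket or in a common pocket $(\wall,G_k,H_k)$. Take a wall as the real axis, in the second case the wall of the pocket. For small real $s$, apply the M\"obius map $w\mapsto w/(1-sw)$ to the pocket. It preserves the wall and maps descendants to descendants. The image is congruent to the corresponding pocket of a configuration in $\Sigma$. In the first case, we apply the map to $O$ and all $B_k$. In the second case, we slide the image along the wall until $H_k$ touches the other wall, and note that every disk near $G_k$ arises from $G_k$ by a dilation and a translation.

A disk with center $c$ and radius $r$ is mapped to one of curvature $(|1-sc|^2-s^2r^2)/r$. This polynomial in $s$ determines $r$, $\Re c$, and $|c|$. Both disks lie on the same side of the wall, so $D=D'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:forced}
Arbitrarily close to the template, there is $u\in\Sigma$ such that $\cP(u)$ is a forced packing in which all main sites, all deep sites, and all sites $H,N$ are simple. Moreover, the main disks do not touch the walls, and the $B_k$ do not touch each other.
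\end{lemma}

\begin{proof}
We proceed in three steps, each much smaller than the previous one.

\medskip\noindent\textbf{Step 1: distinguishing the corners.}
Fix $x\in\R^4$ orthogonal to $(1,-1,1,-1)$ and otherwise generic. By this we mean that, among the finitely many coefficient vectors that occur below, $x$ is orthogonal only to multiples of $(1,-1,1,-1)$. For small $s>0$, we keep each $G_k$ tangent to its two walls and increase $\rho_k$ by $sx_k+O(s^2)$. We keep $t=0$ and let $\lambda$ decrease linearly in $s$. Put
\[
\kappa=\frac{\sqrt2}{2\sqrt2-1}\approx0.77,\qquad a=1+\sqrt2-\kappa\approx1.64 .
\]
To first order, $|w_k|$ changes by $s(M-\kappa x_k)$ and $r_k$ changes by $-s(M+ax_k)$. Here $M>0$ is proportional to the rate at which $\lambda$ decreases, and we choose it large. Then the $B_k$ have positive gaps to each other and to the walls.

The distance of $B_k$ from the origin changes by $s(2M+(a-\kappa)x_k)$. Since $x_1+x_3=x_2+x_4$ and $a\ne\kappa$, the implicit function theorem lets us choose the $O(s^2)$ terms such that a disk $O$ touches all four $B_k$. This defines $u_1\in\Sigma$.

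We claim that $\cP(u_1)$ is forced for small $s$. Let $\cZ$ be a packing with the same radii. It is close to the template and can permute the disks named $B$, $G$, and $N$ only within each name. By Lemma~\ref{lem:local} for $\Gamma_1$, they and $O$ are within distance $O(s)$ of their template positions. For each diagonal, the disks that $\cZ$ places on it therefore satisfy
\begin{equation}\label{eq:diag}
2r_O+\sum\bigl((1+\sqrt2)\rho+2r\bigr)\le4\sqrt2+O(s^2),
\end{equation}
where we sum over its two corners and $r_O$ is the radius of $O$. In $\cP(u_1)$, both inequalities are tight up to $O(s^2)$. Their sum does not depend on the assignment. Hence they are also tight in $\cZ$, and so are all contacts along the diagonals, up to $O(s^2)$.

Let $f(r,\rho)$ be the radius of $N_k^\pm$ when $G_k$ has radius $\rho$ and touches both walls, and $B_k$ has radius $r$ and touches $G_k$ on the diagonal. Shrinking $B_k$ at its point of contact with $G_k$ enlarges the flank pockets, so $f_r<0$. By homogeneity, $f_r+\rho f_\rho=f>0$ in the template, where $\rho<1/5$. Thus $f_\rho>5|f_r|$ and
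\[
\varphi:=\frac{a|f_r|}{a|f_r|+f_\rho}\in(0,1/2).
\]
Suppose that in some corner $\cZ$ uses $B_b$, $G_g$, and disks $N$ from the corners $j$ and $l$. A sideways displacement of $B_b$ changes the two flank pockets by opposite amounts, to first order. So the two disks $N$ have total radius at most $2f(r_b,\rho_g)+O(s^2)$. For small $s$, this means that
\[
\tfrac12(x_j+x_l)\le\varphi x_b+(1-\varphi)x_g .
\]
Summed over the four corners, both sides are equal, so each inequality is an equality. By genericity, $j=l=b=g$. Thus $\cZ$ only permutes whole corners. Equality in~\eqref{eq:diag} shows that the sums of the $x_k$ on the two diagonals agree, since $1+\sqrt2-2a\ne0$. By genericity, the permutation maps opposite corners to opposite corners, so it comes from a symmetry of $K$. Lemma~\ref{lem:persist} for $\Gamma_1$ proves the claim.

Next, we check that all sites $O,B,G,H,S,T$ are simple in $\cP(u_1)$. For the main sites this is clear. The $H_k$ have distinct radii that do not depend on $M$ to first order. The other eight sites of this size grow with $N_k^\pm$ by Lemma~\ref{lem:mono}, and hence with $M$. So the $H_k$ are simple for large $M$.

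Increasing $x_k$ shrinks $B_k$ at rate $a$ and moves its center at the smaller rate $\kappa$, so it enlarges the adjacent sites $S$. Up to a constant, the radius of $S_k$ thus changes at a rate that is a positive multiple of $x_k+x_{k+1}$. These four rates are distinct.

For the site $T$ that touches $B_k$ in the side pocket between $B_k$ and $B_j$, the rate is $\alpha x_k+\beta x_j$ up to a constant. Here $\beta>0$ is due to the growth of $S$, and $\alpha-\beta$ is the effect of $B_k$ when the radius of $S$ is held fixed. Let $y$ be the distance of $w_k$ from the wall. Comparing distances along the wall gives
\[
\sqrt{r_k+y}\,\Bigl(\sqrt{r_k-y+2r_S}-\sqrt{r_k-y+2r_T}\Bigr)=2\sqrt{r_Sr_T}.
\]
At $r_k=y=1$, $r_S=1/4$, $r_T=1/9$, the logarithmic differential of the left side in $(r_k,y)$ is $\frac74\,dy-\frac54\,dr_k$. Increasing $x_k$ has $dy>0>dr_k$, so it increases $r_T$. Hence $\alpha>\beta>0$, and the eight rates are distinct by genericity.

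Finally, the sites $N$ of different corners have different radii. The two sites $N_k^\pm$ of one corner are still equal.

\medskip\noindent\textbf{Step 2: leaving the diagonals.}
We choose a tiny $t$ that lies on neither diagonal. We keep the $G_k$ tangent to their walls and adjust $\rho_4$ as before such that $O$ touches all $B_k$. By Lemma~\ref{lem:persist} for $\Gamma_2$, the resulting packing $\cP(u_2)$ is forced. Each $B_k$ now has two different wall gaps, so $N_k^+$ and $N_k^-$ have different radii by Lemma~\ref{lem:mono}. All sites of $\Gamma_3$ are now simple.

\medskip\noindent\textbf{Step 3: leaving the walls.}
By Lemma~\ref{lem:persist} for $\Gamma_3$, the packing $\cP(u)$ is forced for every $u\in\Sigma$ near $u_2$ whose disks lie in $K$. These configurations include a nonempty open subset of $\Sigma$ in which no main disk touches a wall, since decreasing $r_O$ with all centers fixed shrinks every $G_k$. The radii are analytic on $\Sigma$. By Lemma~\ref{lem:generic}, all deep sites are simple at a generic point of this open set.
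\end{proof}

\section{Irrational Packings}\label{sec:irr}

In this section, we perturb the packing of Lemma~\ref{lem:forced} to prove our main theorem.

\begin{theorem}\label{thm:main}
Let $F\subset\R$ be a cubic field with exactly one real embedding. There is a set of fewer than $2\cdot10^6$ disks with rational radii that can be packed into the unit square with all center coordinates in $F$, and such that in every packing the center coordinates generate a field containing $F$.
\end{theorem}

We first show how to hold rational disks together (Section~\ref{sec:braces}). Then we find the position of the body (Section~\ref{sec:cubic}), and we combine the two in Section~\ref{sec:proof}.

\subsection{Braces}\label{sec:braces}

Consider an inner or a corner pocket. We denote its bounding objects by $X,X',Z$, where $Z$ is $O$ or $G_k$, and its inscribed disk by $Y$. In the template, a reflection of the pocket exchanges $X$ and $X'$. Let $A_1,A_2,A_3$ be inscribed in $(X,Y,Z)$, $(X,Y,A_1)$, and $(Y,A_1,A_2)$, respectively. A \emph{spacer} consists of these three disks and the seven contacts
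\[
A_1Z,\quad A_1X,\quad A_2X,\quad A_2Y,\quad A_3A_1,\quad A_3A_2,\quad A_3Y
\]
(see Figure~\ref{fig}). The \emph{brace} of the pocket consists of $Y$ with the contacts $YX$ and $YX'$, the spacer, and its mirror image. The tangencies $YZ$, $A_1Y$, $A_1A_2$ are not part of it. By~\eqref{eq:desc}, the largest curvature in any brace is $300+212\sqrt2<600$. So all these disks are sites, and each is deep or is some $H_k$.

We call a disk \emph{rational} if its center and radius are rational. We also count the walls as rational.

\begin{lemma}\label{lem:rat}
Let $X,X',Z$ be rational and close to their template positions. Arbitrarily close to the seven corresponding descendants of this pocket, there are rational disks that realize all contacts of the brace and overlap neither each other nor $X,X',Z$.
\end{lemma}

\begin{proof}
Among the disks that touch two given rational objects, the rational ones are dense. Indeed, we can prescribe a rational point of contact on the first object, and then the radius solves a linear equation. So we can choose, in this order, a rational $Y$ touching $X,X'$, a rational $A_1$ touching $Z,X$, and a rational $A_2$ touching $X,Y$. We choose each slightly smaller than the inscribed disk, such that it is disjoint from its third parent.

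It remains to show that the disk $A_3$ touching $Y,A_1,A_2$ is rational. The point where $X$ touches $Y$ is rational. An inversion at this point, followed by a rational similarity, preserves rational disks and turns $X$ and $Y$ into the horizontal lines at heights $0$ and $1$. Let $a_1,a_3$ be the radii of $A_1,A_3$ in this picture; the radius of $A_2$ is $1/2$. The horizontal offsets $\Delta_1$ from $A_1$ to $A_3$ and $\Delta_2$ from $A_3$ to $A_2$ satisfy
\[
\Delta_1^2=2(a_1+a_3)-1,\qquad\Delta_2^2=2a_3 .
\]
Both $\Delta_1+\Delta_2\neq0$ and $\Delta_2^2-\Delta_1^2=1-2a_1$ are rational. Hence $\Delta_1$, $\Delta_2$, and $a_3$ are rational. The second spacer is constructed in the same way.
\end{proof}

The \emph{body} consists of $O$, the $B_k$, and the four inner braces. Its contacts are only those of the braces, so the tangencies $OB_k$ are dropped.

\begin{lemma}\label{lem:stress}
The following statements hold in the template.
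\begin{enumerate}
\item[(a)] If all contacts of a corner brace are stationary, then its disks and $G_k$ stand still. Positive forces on these contacts can balance a unit force that pushes $G_k$ towards its corner.
\item[(b)] If all contacts of the body are stationary, then the body moves rigidly. Positive forces on these contacts can balance unit forces that push the four $B_k$ towards the origin.
\end{enumerate}
They remain true for nearby positions and nearby external forces, provided in (b) that the external forces have zero sum and zero torque.
\end{lemma}

\begin{proof}
Let $x,y,z,a_1,a_2,a_3$ be the curvatures of $X,Y,Z,A_1,A_2,A_3$, and note that $x<y$. Put $q=[x,y,z]$ and $s=[x,y,a_1]=q+x+y$. For three mutually tangent objects with curvatures $a,b,c$, the angle $\theta$ at the center of the third satisfies $\cot(\theta/2)=[a,b,c]/c$. We use this together with~\eqref{eq:desc}.

First, we show that the three contacts of each spacer disk positively span the plane. For $A_3$, they are the contacts with its parents. For $A_1$, we need that the angles from $Z$ to $Y$ and from $Y$ to $A_3$ sum to less than $\pi$. This holds because
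\[
[z,y,a_1]\cdot[y,a_1,a_3]=(q+z+y)\bigl([y,a_1,a_2]+y+a_1\bigr)>\tfrac12a_1\cdot2a_1=a_1^2 .
\]
For $A_2$, we need that the angles from $X$ to $Y$ and from $Y$ to $A_3$ sum to more than $\pi$. Since $a_1$ and $s$ exceed $x+y$, we have
\[
[x,y,a_2]\cdot[y,a_2,a_3]=a_2^2-(a_1+s)^2+2y(s+x+y)<a_2^2 .
\]
The spacer disks form the path $A_1A_3A_2$. So positive forces on the seven contacts keep all three in equilibrium, and we use the same forces in all symmetric spacers.

Next, we show that the spacers push $Y$ away from $Z$. Seen from $Y$, the angle from $Z$ to $A_2$ is a sum of two angles whose halves have cotangents $1+(q+z)/y$ and $1+(s+a_1)/y$. It is at most $\pi/2$ if and only if $(q+z)(s+a_1)\ge2y^2$. In a corner pocket, scaled to $z=1$, this reads
\[
(2+\sqrt2)(10+7\sqrt2)=2(3+2\sqrt2)^2,
\]
and in an inner pocket it reads
\[
(4+3\sqrt2)(22+13\sqrt2)>2(5+3\sqrt2)^2 .
\]
The angle from $Z$ to $A_3$ is smaller. Hence the two spacers together push $Y$ along the axis of the pocket, away from $Z$, and positive forces on $YX$ and $YX'$ balance this.

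By symmetry, $O$ is in equilibrium, and the resultants on $B_k$ and $G_k$ are along the diagonal. All contacts of $B_k$ in the body lie within an angle of $\pi/4$ of the direction to $O$, so $B_k$ is pushed outwards. In the same way, $G_k$ is pushed away from its corner. This proves the claims on forces.

Now let all contacts be stationary. Then the forces of a spacer do no work on $X,Y,Z$. In a corner, $H_k$ stands still because of its wall contacts. The two spacers push $G_k$ in independent directions, so $G_k$ stands still.

In the body, the forces of a spacer on $B,W,O$ can be written as forces along the sides of the triangle of their centers. The force on $O$ comes from $A_1$ alone, which lies strictly between the sides $OB$ and $OW$. Since $|BW|$ is stationary, we get $\alpha\,d|OB|+\beta\,d|OW|=0$, with the same $\alpha,\beta>0$ for all eight spacers. Consecutive triangles $OBW$ share a side, so all eight change in the same way. Their angles at $O$ sum to $2\pi$ and are thus stationary. The law of cosines then gives $\cos(\angle B)\,d|OB|+\cos(\angle W)\,d|OW|=0$. The angle at $W$ is obtuse, since $q<y$. So $d|OB|$ and $d|OW|$ have the same sign, and both vanish. Hence $O$, the $B_k$, and the $W_k$ move rigidly together.

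In both cases, the spacer disks follow, since each is determined by two of its contacts in the order $A_1,A_2,A_3$. The matrices of the contact gradients thus have the largest possible rank. This rank persists nearby, and the balancing forces can be chosen continuously.
\end{proof}

\subsection{A position defined over a cubic field}\label{sec:cubic}

We now place the body. Four contacts will determine its position, and their lengths must be rational.

\begin{lemma}\label{lem:cubic}
Let $F$ be as in Theorem~\ref{thm:main}, and let $u\in\Sigma$ be close to the template, with centers $w_k,c_k$. There are a rigid motion $m(w)=zw+z_0$ with $z,z_0\in F(i)$ and $z\notin\Q(i)$, arbitrarily close to the identity, and points $w_k',c_k'\in\Q(i)$, arbitrarily close to $w_k,c_k$, such that
\begin{enumerate}
\item[(i)] the four distances $|m(w_k')-c_k'|$ are rational,
\item[(ii)] the four lines through $m(w_k')$ and $c_k'$ are not concurrent, and there are forces along them, directed from $c_k'$ to $m(w_k')$, with zero sum and zero torque. The sizes of these forces tend to $1$ as $u$ tends to the template.
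\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\C$ with $|\alpha|\ne|\beta|$, the equation $(\alpha-d)\overline{(\beta-d)}=|d|^2$ is real-linear in $d$. Its unique solution is
\begin{equation}\label{eq:d}
d(\alpha,\beta)=\frac{\alpha\beta\,\overline{(\beta-\alpha)}}{|\beta|^2-|\alpha|^2}=\alpha\cdot\frac{1-\overline{\alpha/\beta}}{1-|\alpha/\beta|^2}.
\end{equation}

\noindent\textbf{Step 1: the geometry.}
For complex parameters $\zeta,w_0,\xi$, let $\nu=\zeta-1$, $\mu=1/\bar\zeta-1$, and
\[
\alpha(w)=\nu(w-w_0),\qquad\beta(w)=\mu w+1/\xi,\qquad c(w)=w+d(\alpha(w),\beta(w)).
\]
By the second form of~\eqref{eq:d}, $c(w)$ is real-analytic also at $\xi=0$, where $c(w)=w+\alpha(w)$. So by~\eqref{eq:dil}, we have $c_k=c(w_k)$ for $\xi=0$, $\zeta=\lambda$, and $w_0=t/(1-\lambda)$.

Let $v=(w_1,\dots,w_4,w_0,|\zeta|,\xi)$ range over a small ball around its value for the template, and let $\ell_k$ be the line through $w_k$ and $c(w_k)$. We put unit forces on $\ell_1,\ell_4$ and choose the forces on $\ell_2,\ell_3$ such that the sum is zero. All four have size close to $1$. For $\xi=0$, their torque is a nonvanishing multiple of $\sin(\arg\nu)$. By the implicit function theorem, the torque vanishes for a unique small value of $\arg\zeta$, which is analytic in $v$ and zero for $\xi=0$. We always use this value.

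We show that the lines are not concurrent for some $v$. Take $w_k=\pm1\pm i$, $w_0=0$, and a small real $\xi\ne0$. By the symmetry in the real axis, $\arg\zeta=0$. By~\eqref{eq:d}, the line through $w$ has direction $w(1+\mu\xi w)(1+(\mu-\nu)\xi\bar w)$. So it meets the real axis at
\[
\frac{\nu\xi|w|^2}{1+2\mu\xi\Re w+\mu(\mu-\nu)\xi^2|w|^2}.
\]
Since $\mu\ne0$, the lines $\ell_1,\ell_4$ meet in a different point than $\ell_2,\ell_3$.

Concurrency is an analytic condition on $v$, so it fails on a dense set. Hence, after an arbitrarily small change of the parameters of $u$, the lines $\ell_k$ satisfy (ii), and $\xi\neq0$. We fix these parameters. Property (ii) is stable under small changes of the lines, since their coordinate vectors now have rank three. The cubic polynomial $\alpha\beta(\beta-\alpha)$ has three distinct roots, namely $w_0$ and two roots asymptotic to $-1/(\mu\xi)$ and $-1/((\mu-\nu)\xi)$.

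\medskip\noindent\textbf{Step 2: rational centers.}
The field $F(i)$ has three embeddings into $\C$ that fix $i$: the identity, $\sigma$, and $\sigma'$. Since $F$ has only one real embedding, $\sigma(\bar p)=\overline{\sigma'(p)}$ for all $p\in F(i)$. The triples $(p,\sigma p,\sigma'p)$ are dense in $\C^3$. We choose $\chi,z_0\in F(i)$ whose triples are close to $(1,\zeta,1)$ and $(0,-\nu w_0,1/\xi)$, and we put $z=\chi/\bar\chi$. Then $|z|=1$, and the triple of $z$ is close to $(1,\zeta,1/\bar\zeta)$. In particular, $z\notin\Q(i)$.

Let $w\in\Q(i)$ be near some $w_k$, and put $p=zw+z_0$. Then $\hat\alpha=\sigma p-p$ and $\hat\beta=\sigma'p-p$ are close to $\alpha(w)$ and $\beta(w)$. For three elements of $F(i)$, we write $\det$ for the determinant of their triples, and we let $\delta\ne0$ be its value on a $\Q$-basis of $F$. Then
\[
0\ne|\hat\alpha|^2-|\hat\beta|^2=\det(1,p,\bar p)=-2i\det(1,\Re p,\Im p)=-2iq\delta
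\]
for some $q\in\Q$. So $1,\Re p,\Im p$ is a basis of $F$, and $|p|^2$ is a rational combination of it. This means that there is $c'\in\Q(i)$ for which $(p-c')(\bar p-\overline{c'})$ is rational. This number is fixed by $\sigma$, which gives $(\sigma p-c')\overline{(\sigma'p-c')}=|p-c'|^2$. Hence $c'=p+d(\hat\alpha,\hat\beta)$, which is close to $c(w)$. By~\eqref{eq:d},
\[
|p-c'|=\frac{|\Phi(w)|}{2|q|},\qquad\text{where}\quad\Phi(w):=\frac{\hat\alpha\hat\beta(\hat\beta-\hat\alpha)}{\delta}=\frac{\det(1,p,p^2)}{\delta}.
\]
The function $\Phi$ is a cubic polynomial with coefficients in $\Q(i)$. If $\Phi(w)$ is a square in $\Q(i)$, then $|p-c'|$ is rational.

\medskip\noindent\textbf{Step 3: rational distances.}
The curve $y^2=\alpha(w)\beta(w)(\beta(w)-\alpha(w))/\delta$ is an elliptic curve. Its complex points form a two-dimensional real torus~\cite{Sil}. By Kronecker's theorem, some point $P=(w_*,y_*)$ generates a dense subgroup; in particular $y_*\ne0$. We fix integers $n_1,\dots,n_4$ such that the first coordinate of $n_kP$ is close to $w_k$.

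Only now we make the choices of Step 2, as accurately as needed, and we pick $\tilde w\in\Q(i)$ close to $w_*$. Squares of elements of $\Q(i)$ are dense in $\C$. So there is $\tau\in\Q(i)$, arbitrarily close to $1$, such that $\tau\Phi(\tilde w)$ is a square. We replace $z_0$ by $\tau z_0$. The new polynomial $\Phi_\tau$ satisfies $\Phi_\tau(\tau\tilde w)=\tau^3\Phi(\tilde w)$, which is a square.

Thus the curve $y^2=\Phi_\tau(w)$ is defined over $\Q(i)$, is close to the curve above, and has a $\Q(i)$-rational point $P'$ close to $P$. The multiples $n_kP'$ are $\Q(i)$-rational and close to $n_kP$. We take their first coordinates as the points $w_k'$, and the corresponding centers from Step 2 as the points $c_k'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We call a site \emph{essential} if it is a main site or belongs to a brace. Let $\Gamma^*$ consist of the contacts of all eight braces and the four contacts $B_kG_k$. Let $\Gamma^+$ consist of $\Gamma^*$ and the contacts of $N_1^\pm$ with their parents.

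The system $\Gamma^+$ is rigid in the template. Indeed, Lemma~\ref{lem:stress} and unit forces on the contacts $B_kG_k$ give a stress on $\Gamma^*$. So in a flex, the $G_k$ stand still and the body moves rigidly. The contacts $B_kG_k$ allow only a rotation about the origin, and $N_1^\pm$ prevent it, as in the proof of Lemma~\ref{lem:three}. Let $U$ be the neighborhood that Lemma~\ref{lem:local} gives for $\Gamma^+$.

We take $u$ from Lemma~\ref{lem:forced}, so close to the template that the centers lie in the interior of $U$ and Lemmas~\ref{lem:rat} to~\ref{lem:cubic} apply. The packing $\cP(u)$ is forced, and the sites of $\Gamma^+$ are simple in it. By compactness, there is a small $\eta>0$ with the following property. If each radius of $\cP(u)$ is changed by at most $\eta$, then in every packing of the resulting disks, after a symmetry of $K$, the disks of $\Gamma^+$ are near their own sites and their centers lie in $U$.

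\medskip\noindent\textbf{The essential disks.}
We apply Lemma~\ref{lem:cubic}. Let $B_k$ have center $w_k'$ and a rational radius $r_k'$ close to $r_k$. Let $O$ be a rational disk close to its site and disjoint from the $B_k$. We complete the body with rational braces by Lemma~\ref{lem:rat}, and then we move the whole body by $m$. Let $G_k$ have center $c_k'$ and the rational radius $|m(w_k')-c_k'|-r_k'$. We add rational corner braces by Lemma~\ref{lem:rat}.

All these disks, and the disks inscribed in the two flank pockets of the first corner, can be made arbitrarily close to their sites in $\cP(u)$. We make the deviations much smaller than $\eta$. The disks do not overlap, because each tangency of $\cP(u)$ between them has been kept or opened. Let $p^*$ be the vector of their centers. All contacts of $\Gamma^+$ are tight at $p^*$.

At $p^*$, the system $\Gamma^*$ is rigid on its own. The forces of Lemma~\ref{lem:cubic}(ii) extend to a stress on $\Gamma^*$ by Lemma~\ref{lem:stress}. So a flex keeps the $G_k$ and their braces still and moves the body rigidly. The contacts $B_kG_k$ are stationary and their four lines are neither concurrent nor parallel, so the body stands still as well.

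\medskip\noindent\textbf{The instance.}
Our instance has one disk for each site. The essential disks have the rational radii just constructed. The disks $N_1^\pm$ get rational radii that are smaller than the inscribed radii of their pockets by a positive amount of at most $\eta'$, where $\eta'\ll\eta$ is chosen last. Every other disk gets a rational radius that is smaller than in $\cP(u)$ by an amount between $\eta/2$ and $\eta$.

These disks can be packed. We place the essential ones as in $p^*$, with coordinates in $F$. All others have slack near their sites, so we can give them rational centers. By an area bound, the template has at most $16\cdot600^2/\pi<2\cdot10^6$ sites.

\medskip\noindent\textbf{All packings are irrational.}
Consider any packing of the instance. After a symmetry of $K$, the centers $p$ of the disks of $\Gamma^+$ lie in $U$. They satisfy $d_e(p)\ge d_e(p^*)-\eta'$ for all $e\in\Gamma^+$. By Lemma~\ref{lem:local}, we get $\|p-p^*\|\le\eta'/c$.

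For small $\eta'$, the essential centers therefore lie in the neighborhood that Lemma~\ref{lem:local} gives for $\Gamma^*$ at $p^*$. They satisfy $d_e(p)\ge d_e(p^*)$ for all $e\in\Gamma^*$, so they coincide with those of $p^*$. In particular, $B_1$ and $B_2$ have the centers $m(w_1')$ and $m(w_2')$. The field generated by their coordinates contains the real and imaginary parts of
\[
z=\frac{m(w_1')-m(w_2')}{w_1'-w_2'}.
\]
These lie in $F$ and are not both rational, so they generate the cubic field $F$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{corollary}\label{cor:ratio}
There is an instance of the geometric knapsack problem for disks with unit profits that, for every $\eps\le5\cdot10^{-7}$, has no $(1+\eps)$-approximate solution with rational coordinates. The same holds for coordinates constructible by ruler and compass.
\end{corollary}

\begin{proof}
Take the $n<2\cdot10^6$ disks of Theorem~\ref{thm:main}. The optimum is $n$. Constructible coordinates generate a field whose degree is a power of two, and such a field cannot contain $F$. So they allow at most $n-1$ disks, and $n/(n-1)>1+5\cdot10^{-7}$.
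\end{proof}

We say that $F\subset\R$ is the \emph{smallest field} of a set of disks with rational radii if the disks can be packed into the unit square with coordinates in $F$, and every real field with this property contains $F$.

\begin{corollary}\label{cor:class}
A field $F\subset\R$ of degree at most four is the smallest field of some set of disks if and only if $F=\Q$ or $F$ is a cubic field with exactly one real embedding.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:field}, a smallest field has exactly one real embedding, and hence odd degree. The converse is trivial for $\Q$ and is Theorem~\ref{thm:main} for cubic fields.
\end{proof}

\section{Conclusion}\label{sec:conc}

We showed that rational coordinates do not suffice for packing disks into a square, not even approximately. An approximation scheme for the knapsack problem must therefore describe some centers implicitly or by algebraic numbers. The best approximation ratio achievable with rational centers is strictly larger than one, and its value remains open. A first step would be an explicit example with few disks.

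It is natural to ask whether every number field with exactly one real embedding is the smallest field of some instance. We have proved this only for degree three. Finally, our construction is planar, and it would be interesting to extend it to spheres in dimension $d\ge3$.

\end{document}
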